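\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Milne Problem with Re-Entry]{Milne Problem with Re-Entry and Diffusive Limit for Non-Convex Bodies in 3D}
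\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider steady neutron transport through an optically thick $C^{1,1}$ body of arbitrary shape and topology, placed in vacuum or in an optically thin medium. Escaping particles may come back, so the Milne problems at distant boundary points are coupled along lines of sight. By a geometric estimate for shadows, we prove $W^{1,\infty}$ regularity of their end state. Together with a uniform stability estimate, this yields the diffusive limit in $L^{\infty}$ with rate $\e|\ln\e|$. The rate is optimal already for two balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Formulation}

The diffusive limit of neutron transport is usually studied with in-flow data prescribed on the surface of the scattering body. This describes a body in vacuum only when the body is convex. Otherwise escaping particles may hit the body again, and the in-flow data become part of the unknown. The same happens for a body of any shape if the surrounding medium scatters. We treat both situations.

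Let $D\subset\R^3$ be bounded, open and connected, and let $\Omega$ be a nonempty open set with $\bar\Omega\subset D$. Both have $C^{1,1}$ boundary. The body $\Omega$ may have several components, handles and holes. Put $V=D\setminus\bar\Omega$, and let $\nu$ be the unit normal on $\p V=\p\Omega\cup\p D$ pointing into $V$. The neutron density $u^\e(x,w)$ satisfies
\begin{equation}\label{transport}
\left\{\begin{array}{rcll}
w\cdot\nabla_xu^\e+\Sigma_\e(u^\e-\bar u^\e)&=&0&\text{in }D\times\s,\\
u^\e(y,w)&=&g(y,w)&\text{for }y\in\p D\text{ and }w\cdot\nu>0,
\end{array}\right.
\end{equation}
where
\[
\bar u^\e(x)=\frac1{4\pi}\int_{\s}u^\e(x,w)\,dw,\qquad
\Sigma_\e=\frac1\e\ \text{ in }\Omega,\qquad \Sigma_\e=\sigma\ \text{ in }\bar V,
\]
and $0<\e<\frac12$ is the Knudsen number. The cross section $\sigma\geq0$ is Lipschitz, and $\sigma=0$ is the case of vacuum. The datum $g$ is a Borel function with
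\begin{equation}\label{data}
|g(y,w)|\leq M,\qquad |g(y,w)-g(y,w')|\leq M|w-w'|.
\end{equation}
No regularity in $y$ is required.

Let $V_0$ be the union of the components of $V$ whose boundary meets $\p D$, and put $\Gamma_0=\p V_0\cap\p\Omega$. The other components $V_1,\dots,V_m$, if any, are called cavities. As $\e\to0$, we expect a density $I(x,w)$ in $V_0$ and a boundary layer $f(y,\eta,w)$ at each $y\in\Gamma_0$, where $\e\eta$ is the depth. They solve the \emph{Milne problem with re-entry}
\begin{equation}\label{milne}
\left\{\begin{array}{rcll}
-(w\cdot\nu(y))\,\p_\eta f+f-\bar f&=&0&\text{for }y\in\Gamma_0\text{ and }\eta>0,\\
w\cdot\nabla_xI+\sigma(I-\bar I)&=&0&\text{in }V_0,\\
f(y,0,w)&=&I(y,w)&\text{for }y\in\Gamma_0\text{ and }w\cdot\nu\neq0,\\
I(y,w)&=&g(y,w)&\text{for }y\in\p D\text{ and }w\cdot\nu>0.
\end{array}\right.
\end{equation}
The end state $f_\infty(y)=\lim_{\eta\to\infty}f(y,\eta,w)$ determines the interior solution $U$ and constants $c_1,\dots,c_m$ through
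\begin{equation}\label{interior}
\Delta U=0\ \text{ in }\Omega,\qquad U=f_\infty\ \text{ on }\Gamma_0,\qquad
U=c_j\ \text{ on }\p V_j,\qquad\int_{\p V_j}\frac{\p U}{\p\nu}=0.
\end{equation}
Solutions of \eqref{transport} and \eqref{milne} are understood in the mild sense of Section 2.

\subsection{Main Result}

Define the weight $\Lambda(r)=\ln(e+1/r)$.

\begin{theorem}[Well-Posedness and Decay]\label{main 1}
Assume \eqref{data}. Problem \eqref{milne} has a unique bounded solution. It satisfies $|I|,|f|\leq M$ and $|f-f_\infty|\leq CMe^{-\kappa\eta}$, where $\kappa>0$ is an absolute constant.
\end{theorem}

\begin{theorem}[Weighted Regularity]\label{main 2}
Assume \eqref{data} and let $\ub=\bar f-f_\infty$. For $y,y'\in\Gamma_0$ and $0\leq\eta\leq\eta'$, with $a=|y-y'|+\eta'-\eta$,
\begin{align}
|f_\infty(y)-f_\infty(y')|&\leq CM|y-y'|,\label{reg 1}\\
|\ub(y,\eta)-\ub(y',\eta')|&\leq CM\,a\,\Lambda(\eta+a)\,e^{-\kappa\eta}.\label{reg 2}
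\end{align}
In particular, $|\nabla_y\ub|+|\p_\eta\ub|\leq CM\Lambda(\eta)e^{-\kappa\eta}$.
\end{theorem}

\begin{remark}
The half-space problem is solved by Chandrasekhar's function $H$ for conservative isotropic scattering, which is smooth and positive on $(0,1]$; see \cite{Ch,BSS}. With $\mu=|w\cdot\nu|$ and $\mu'=|w'\cdot\nu|$, one has, for $w\cdot\nu>0$,
\begin{equation}\label{chandra}
I(y,w)=\frac1{4\pi}\int_{w'\cdot\nu<0}\frac{H(\mu)H(\mu')}{\mu+\mu'}\mu'I(y,w')\,dw',\qquad
f_\infty(y)=\frac{\sqrt3}{4\pi}\int_{w'\cdot\nu<0}\mu'H(\mu')I(y,w')\,dw'.
\end{equation}
Thus for $\sigma=0$ the Dirichlet datum comes from a radiosity equation with occlusion. It depends on the shape of the whole body.
\end{remark}

Let $r_0>0$ be a radius for which $V$ satisfies the interior and exterior ball conditions. For $x\in\Omega$, let $d(x)$ be the distance to $\p\Omega$ and $\hat x$ a nearest point. Set $I=c_j$ in $\bar V_j$ and $\ub=0$ on $\p V_j$ for $j\geq1$, and define
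\begin{equation}\label{ansatz}
\rho^\e(x)=\left\{\begin{array}{ll}
U(x)+\id_{\{d(x)<r_0/2\}}\,\ub\big(\hat x,d(x)/\e\big)&\text{in }\Omega,\\
\bar I(x)&\text{in }\bar V.
\end{array}\right.
\end{equation}
Let $u_a^\e$ solve $w\cdot\nabla_xu_a^\e+\Sigma_\e u_a^\e=\Sigma_\e\rho^\e$ with in-flow datum $g$. It is given by one explicit integration of $\rho^\e$ along each ray.

\begin{theorem}[Diffusive Limit]\label{main 3}
Assume \eqref{data}. The unique bounded solution of \eqref{transport} satisfies
\begin{equation}\label{limit}
\|\bar u^\e-\rho^\e\|_{L^\infty(D)}+\|u^\e-u_a^\e\|_{L^\infty(D\times\s)}\leq CM\e|\ln\e|.
\end{equation}
Moreover,
\begin{align}
|u^\e(x,w)-U(x)|&\leq CM\big(\e|\ln\e|+e^{-\kappa d(x)/\e}\big)&&\text{in }\Omega\times\s,\label{limit in}\\
\int_{\s}|u^\e(x,w)-I(x,w)|\,dw&\leq CM\e|\ln\e|&&\text{in }V.\label{limit out}
\end{align}
\end{theorem}

\begin{theorem}[Optimality]\label{main 4}
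There is an example in which $D$ is a ball, $\Omega$ is the union of two balls, $\sigma=0$, $g$ satisfies \eqref{data}, and $\|\bar u^\e-\rho^\e\|_{L^\infty(D)}\geq c\,\e|\ln\e|$ for all small $\e$.
\end{theorem}

\subsection{Background and Methods}

For prescribed boundary data, the classical theory is due to Bensoussan, Lions and Papanicolaou \cite{BLP} and to Bardos, Santos and Sentis \cite{BSS}. Wu and Guo \cite{WG} showed that the expansion with flat Milne layers fails in $L^\infty$ on a curved boundary, and introduced a geometric correction. Guo and Wu \cite{GW} proved weighted $W^{1,\infty}$ bounds for the corrected Milne problem in 3D convex domains, and obtained the rate $\e^{1/3-\delta}$ for diffusive boundary. In-flow boundary in 3D convex domains is treated in \cite{Wu}. For general non-convex domains, the rate $\e^{1/2}$ in $L^2$ is proved in \cite{GW2}. Polygons are studied in \cite{OW}, in $L^\infty$ if they are convex and in $L^2$ otherwise. Dematt\`e and Vel\'azquez \cite{DV} proved locally uniform convergence for a strictly convex body lit from infinity. In these works no particle travels outside the body and returns.

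The coupling in \eqref{milne} was justified in slab geometry by Golse, Jin and Levermore \cite{GJL}, and tested numerically in two dimensions in \cite{YGHJ}. The condition on cavities in \eqref{interior} goes back to Bal \cite{Bal}. Its time-dependent version was proved by Bardos, Bernard, Golse and Sentis \cite{BBGS} in $L^2$, without rate and for zero in-flow. Related radiosity--diffusion models are used in optical tomography \cite{AS}. We are not aware of an earlier justification of \eqref{milne}--\eqref{interior} for curved boundaries with re-entry. Our proof has three ingredients.

The first and main one is the regularity of \eqref{milne}. The field $I$ jumps across every ray tangent to $\p\Omega$, and the visible part of the boundary changes with the observer. We cannot differentiate the data of the Milne problem, and we have no bound on the length of the visible contours. Instead we use the fact that the shadow cast from any point is a union of balls of fixed radius. Such sets have controlled perimeter, as is well known in front propagation \cite{ACM}. As in binocular stereo, a point is hidden from a nearby observer only if the inverse depth increases steeply along a meridian through the two observers. A covering argument then bounds the hidden directions by an integral over the boundary of the shadow (Lemma \ref{occlusion}). The bound is better for tangential than for normal displacement, which removes the logarithm from \eqref{reg 1}.

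The second ingredient is to approximate only the average $\bar u^\e$, and to use the maximum principle for its integral equation, as \cite{DV} does for convex bodies. Flat layers suffice for the average. The last integration along true rays takes the place of the geometric correction, so there is no conflict with \cite{WG}.

The third ingredient is a stability estimate that allows arbitrarily many re-entries. It rests on a Doeblin bound along chains of chords, in the spirit of the theory of random billiards \cite{CPSV}. A particle needs about $1/\e$ reflections to leave a cavity, which would magnify the remainder too much. There we first bound the oscillation of $\bar u^\e$, and then find its level from the exact conservation law.

\subsection{Notation and Structure}

Constants $C,c>0$ depend only on $D,\Omega,\sigma$. By linearity and dilation we take $M=1$ and $r_0=1$. It suffices to consider small $\e$. Put $\m(r)=r\Lambda(r)$. For every $r\geq0$ the function $a\mapsto a\Lambda(r+a)$ is increasing, and
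\begin{equation}\label{log}
\Lambda(tr)\leq\Lambda(r)+|\ln t|,\qquad\m(tr)\leq(1+t)\m(r)\qquad(t,r>0).
\end{equation}
From now on we use the line of sight $\om=-w$ as variable, and write $u^\e(x,\om)$, $I(x,\om)$, $g(y,\om)$ for the values at velocity $-\om$. We write $\br{F}=\frac1{4\pi}\int_{\s}F\,d\om$.

Section 2 gives the mild formulations. Section 3 proves existence and decay, and Section 4 proves Theorem \ref{main 2}. Section 5 contains the remainder estimate. Section 6 proves Theorem \ref{main 3}, the uniqueness in Theorem \ref{main 1}, and Theorem \ref{main 4}.

\section{Asymptotic Analysis}

\subsection{Geometry of the Boundary}

Let $O=\R^3\setminus\bar V$. For $y\in\p V$ the open balls $B(y+\nu(y),1)$ and $B(y-\nu(y),1)$ lie in $V$ and $O$ respectively. We use the following standard consequences. The set $O$ is a union of open unit balls. Distinct components of $\p V$ are at distance at least $2$. For $y,y'\in\p V$,
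\begin{equation}\label{geo 1}
|(y'-y)\cdot\nu(y)|\leq\tfrac12|y-y'|^2,\qquad|\nu(y)-\nu(y')|\leq|y-y'|,\qquad\Ha(\p V\cap B(x,r))\leq Cr^2.
\end{equation}
Extend $d$ to the signed distance to $\p\Omega$. In the collar $\{|d|\leq\frac12\}$, the map $x\mapsto\hat x$ is Lipschitz and $\nabla d(x)=-\nu(\hat x)$. Hence, along segments in the collar,
\begin{equation}\label{geo 2}
|d(x+s\om)-d(x)+s\,\om\cdot\nu(\hat x)|\leq Cs^2.
\end{equation}
For fixed $x$, the map $y\mapsto\om=(y-x)/|y-x|$ on $\p V$ has Jacobian $|\om\cdot\nu(y)|/|y-x|^2$. By the area formula, almost every ray from $x$ is nowhere tangent to $\p V$.

\begin{lemma}\label{grazing}
Let $x\in\R^3$ and $b>0$. The set of $\om$ for which the ray $\{x+s\om:s\geq0\}$ contains a point $y\in\p\Omega$ with $|\om\cdot\nu(y)|\leq b$ has measure at most $C\m(b)$.
\end{lemma}
\begin{proof}
The normals at the points $y\in B(x,b)$ differ by at most $2b$, so their directions $\om$ lie in a band of measure $Cb$. The other points contribute at most $\int_{\p\Omega\setminus B(x,b)}b|y-x|^{-2}d\Ha\leq C\m(b)$.
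\end{proof}

In particular, for any measurable choice of a point $y\in\p\Omega$ on each ray of some family,
\begin{equation}\label{grazing 2}
\int e^{-|\om\cdot\nu(y)|/(2\e)}d\om\leq C\int_0^\infty e^{-s}\m(2\e s)\,ds\leq C\m(\e).
\end{equation}

\subsection{Mild Formulation}

For $x\in\bar D$ let $t_D=\inf\{s>0:x+s\om\notin\bar D\}$ and $\tau_\e(s)=\int_0^s\Sigma_\e(x+s'\om)\,ds'$. Define
\[
\T[\rho,g](x,\om)=\int_0^{t_D}e^{-\tau_\e(s)}(\Sigma_\e\rho)(x+s\om)\,ds+e^{-\tau_\e(t_D)}g(x+t_D\om,\om),\qquad\K\rho=\br{\T[\rho,0]}.
\]
Equation \eqref{transport} means $u^\e=\T[\bar u^\e,g]$, and $u_a^\e=\T[\rho^\e,g]$. The map $\T$ preserves order, $\T[1,1]=1$, and $\sup\K1<1$ for each $\e$. Hence $\bar u^\e=\K\bar u^\e+\br{\T[0,g]}$ has a unique bounded solution, defined at every point of $\bar D$, and $|u^\e|\leq1$. If $[x,x']\subset D$, the kernel of $\K$ at $(x,x')$ is
\begin{equation}\label{kernel}
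\frac{\Sigma_\e(x')}{4\pi|x-x'|^2}\exp\Big(-\int_{[x,x']}\Sigma_\e\Big).
\end{equation}
We also need the exit time $t_b(x,\om)=\inf\{s\geq0:x+s\om\notin\Omega\}$ and the exit point $x_b=x+t_b\om$. Note that $x_b=x$ for $x\in\bar V$.

\subsection{Boundary Layer with Re-Entry}

Extend $\sigma$ to a bounded nonnegative Lipschitz function on $\R^3$, and let $\tau(x,z)=\int_{[x,z]}\sigma$. For $x\in\bar V$ put $t=t(x,\om)=\inf\{s>0:x+s\om\in O\}$. We call $y=x+t\om\in\p V$ the end point of the ray. Define
\[
k(s)=\frac12\int_0^1e^{-|s|/\mu}\frac{d\mu}{\mu}\leq e^{-|s|}\Lambda(|s|),\qquad\K_0\varphi(\eta)=\int_0^\infty k(\eta-\eta')\varphi(\eta')\,d\eta'.
\]
Integration along characteristics turns \eqref{milne} into
\begin{align}
I(x,\om)&=e^{-\tau(x,y)}\Phi(y,\om)+\int_0^te^{-\tau(x,x+s\om)}(\sigma\bar I)(x+s\om)\,ds,\label{L1}\\
\Phi&=g\ \text{ on }\p D,\qquad\Phi(y,\om)=\int_0^\infty e^{-s}\bar f\big(y,s|\om\cdot\nu(y)|\big)\,ds\ \text{ on }\p\Omega,\label{L2}\\
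\bar f(y,\cdot)&=\K_0\bar f(y,\cdot)+S(y,\cdot),\qquad S(y,\eta)=\frac1{4\pi}\int_{\om\cdot\nu(y)>0}e^{-\eta/(\om\cdot\nu(y))}I(y,\om)\,d\om.\label{L3}
\end{align}
A solution is a pair of bounded Borel functions $(I,\bar f)$ satisfying these identities at every point of $\bar V_0$ and $\Gamma_0$. The layer $f$ is recovered from them by integration in $\eta$.

The system decouples over the components of $V$, and $I=\bar f=g=1$ solves it. So we may extend a solution by $I=\bar f=c_j$ on the cavities, with arbitrary constants $c_j$. We call such an extension \emph{admissible} if $|I|,|\bar f|\leq1$. Our estimates will hold for all admissible solutions, so uniqueness is not needed in advance.

\subsection{Matching with the Interior Solution}

For $j\geq1$, let $Z_j\in C(\bar D)$ be harmonic in $\Omega$, equal to $1$ on $\bar V_j$, and equal to $0$ on the rest of $\bar V$. Fix $\xi_j\in C_c^\infty(D)$ equal to $1$ near $\bar V_j$ and to $0$ near the rest of $\bar V$. By Green's formula, the last condition in \eqref{interior} reads $\int_\Omega U\Delta\xi_j=0$. Changing the constants $c_i$ changes $U$ by a combination of the $Z_i$. Since $\xi_j-Z_j\in H^1_0(\Omega)$,
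\begin{equation}\label{capacity}
\int_\Omega Z_i\Delta\xi_j=-\int_\Omega\nabla Z_i\cdot\nabla Z_j.
\end{equation}
This matrix is invertible. Indeed, a combination of the $Z_i$ with zero energy is locally constant on the connected set $D$ and vanishes on $V_0$. Thus \eqref{interior} is uniquely solvable for continuous $f_\infty$.

\section{Well-Posedness and Decay of Milne Problem with Re-Entry}

The following lemma is classical in substance \cite{BLP,BSS,DV}. We prove the form that we need.

\begin{lemma}\label{half space}
There is $\kappa\in(0,\frac14]$ with the following property. If $S$ is bounded and $|S(\eta)|\leq A\Lambda(\eta)e^{-\eta/2}$, then $\varphi=\K_0\varphi+S$ has a unique bounded solution, and for some constant $\varphi_\infty$,
\[
|\varphi_\infty|+e^{\kappa\eta}|\varphi(\eta)-S(\eta)-\varphi_\infty|\leq CA.
\]
\end{lemma}
\begin{proof}
Since $ke^{|\cdot|/2}\in L^1\cap L^2$, we have $|\K_0S|\leq CAe^{-\eta/2}$. Passing to $\varphi-S$, we may assume $|S|\leq e^{-\eta/2}$.

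\smallskip\noindent Step 1: Barriers.
Direct integration gives
\begin{align*}
(1-\K_0)(2-e^{-\eta/2})&=(\ln3-1)e^{-\eta/2}+\int_0^1\frac{1-\mu}{2-\mu}e^{-\eta/\mu}d\mu,\\
(1-\K_0)(1+\eta)&=\frac12\int_0^1(1-\mu)e^{-\eta/\mu}d\mu.
\end{align*}
By the first identity, $\varphi=\sum_{i\geq0}\K_0^iS$ converges and $|\varphi|\leq C$. A bounded solution of $\psi=\K_0\psi$ is continuous. By the second identity and $\K_01<1$, the functions $\pm\psi-a(1+\eta)$ have no positive maximum for $a>0$. Hence $\psi=0$.

\smallskip\noindent Step 2: Decay.
Extend $\varphi$ by zero to $\R$. Then $T=\varphi-k*\varphi$ satisfies $|T|\leq Ce^{-|\eta|/2}$. The symbol $1-\hat k(\xi)=1-\xi^{-1}\arctan\xi=\xi^2/3+O(\xi^4)$ has no real zero except $0$. So $(1-\hat k)^{-1}=1+3\xi^{-2}+\hat Q$, where $\hat Q$ is holomorphic and $O((1+|\xi|)^{-1})$ in a strip $|\operatorname{Im}\xi|\leq\kappa$. Thus $e^{\kappa|\eta|}Q\in L^2$. The function
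\[
\varphi-T-Q*T+\tfrac32|\cdot|*T
\]
is a tempered solution of $\psi=k*\psi$, so it is affine. Hence $\varphi=a+b\eta+O(e^{-\kappa\eta})$ for $\eta>0$, and $b=0$ since $\varphi$ is bounded.
\end{proof}

\begin{proof}[Proof of existence and decay in Theorem \ref{main 1}]
If $0\leq g\leq1$, iterate the right-hand sides of \eqref{L1}--\eqref{L3}, starting from $I=\bar f=0$. The iterates increase and stay below $1$, so they converge to a solution. For general $g$, apply this to $(1+g)/2$. This gives a solution with $|I|,|\bar f|\leq1$. Since $|S|\leq e^{-\eta}$, Lemma \ref{half space} yields, for every admissible solution,
\begin{equation}\label{decay}
|\ub(y,\eta)|\leq Ce^{-\kappa\eta}.
\end{equation}
The bounds for $f$ follow by integration along characteristics.
\end{proof}

\section{Regularity of Milne Problem with Re-Entry}

\subsection{Estimate of Shadows}

Place the origin at a point of $\p\Omega$, and write $\nu=\nu(0)$ and $B^+=B(\nu,1)$. The shadow cast from the origin is the open set
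\[
Y=\{sz:\ z\in O,\ s\geq1\}.
\]

\begin{lemma}\label{shadow}
The set $\p Y$ is bounded and countably $2$-rectifiable, and $\Ha(\p Y\cap B(0,R))\leq CR^2$ for all $R>0$. At almost every $z\in\p Y$ with $z\cdot\nu\geq0$, a unit normal $n$ of $\p Y$ satisfies
\begin{equation}\label{normal}
|n-\nu|\leq3|z|,\qquad\text{and}\qquad z\cdot\nu\leq\tfrac12|z|^2.
\end{equation}
\end{lemma}
\begin{proof}
The set $Y$ is a union of balls of radius at least $1$, hence of unit balls. It contains $O$, so $\p Y$ is bounded. It is disjoint from $B^+$, because $B^+\subset V$ is convex and $0\in\p B^+$. By compactness, each $z\in\p Y$ admits a unit vector $n$ with $B(z-n,1)\subset Y$. Then
\begin{equation}\label{touch}
(z'-z)\cdot n\geq-\tfrac12|z'-z|^2\qquad\text{for all }z'\in\p Y.
\end{equation}
Suppose that $z,z'\in\p Y$ admit such vectors within $\frac14$ of a fixed unit vector $v$, and that $|z-z'|\leq\frac12$. Using \eqref{touch} at both points gives $|(z-z')\cdot v|\leq\frac12|z-z'|$. So in every ball of diameter $\frac12$, the set $\p Y$ is covered by a bounded number of graphs with Lipschitz constant $1$. This gives rectifiability and the area bound. By \eqref{touch}, the tangent plane is $n^\perp$ at almost every point.

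The balls $B(z-n,1)$ and $B^+$ are disjoint, so $|z-n-\nu|^2\geq4$. If $z\cdot\nu\geq0$, this gives
\[
|n-\nu|^2\leq|z|^2-4z\cdot\nu-2z\cdot(n-\nu)\leq|z|^2+2|z||n-\nu|,
\]
whence the first bound in \eqref{normal}. The second says that $z\notin B^+$.
\end{proof}

Now take a second observer $x\neq0$, and put $\delta=|x|$ and $h=|x\cdot\nu|$. Let $0<\la\leq1$ satisfy
\begin{equation}\label{small}
h+\delta^2\leq c_0\la^2,
\end{equation}
where $c_0$ is a small absolute constant. Define
\[
\Co_\la=\{z:z\cdot\nu\geq\la|z|\},\qquad\ell=\frac\la2,\qquad A_x=(x+\Co_\la)\setminus B(x,\ell),\qquad\E=\frac h\la+\delta\Lambda(\la).
\]
We say that $y$ is \emph{seen from} $x$ if $y\in A_x$ and $[x,y]\cap A_x$ does not meet $O$. The same definition applies to the observer $0$. In that case the whole segment $[0,y]$ avoids $O$, since its initial part lies in $B^+$.

\begin{lemma}\label{occlusion}
Assume \eqref{small}. Let $E$ be the set of directions $y/|y|$ of the points $y\in A_x$ that are seen from $0$ but not from $x$. Then $|E|\leq C\E$.
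\end{lemma}
\begin{proof}
The set $E$ is a continuous image of a Borel set, so it is measurable. Use spherical coordinates $(r,\alpha,\theta)$ centered at $0$, where $\alpha$ is the angle to $x$. We ignore the two poles.

\smallskip\noindent Step 1: Parallax.
Let $y=(|y|,\alpha,\theta)$ be as in the statement. There is a point $z=(1-a)x+ay\in O\cap A_x$ with $0<a<1$. By \eqref{small},
\[
z\cdot\nu\geq\la|z-x|-h\geq\tfrac\la2|z|.
\]
Thus $z\in\Co_{\la/2}$, and $|z|\geq\la$ since $z\notin B^+$. The coordinates of $z$ are $(|z|,\alpha_1,\theta)$ with $\alpha_1<\alpha$. The angle $\alpha-\alpha_1$ is acute, because $z\cdot y/|y|\geq|z|-2\delta>0$. Moreover,
\[
|y|-|z|\geq(1-a)(|y|-\delta)\geq\frac{1-a}2|y|,\qquad\sin(\alpha-\alpha_1)=\frac{(1-a)\delta\sin\alpha}{|z|}.
\]
Therefore
\begin{equation}\label{parallax}
\alpha-\alpha_1\leq\pi\delta\sin\alpha\Big(\frac1{|z|}-\frac1{|y|}\Big)\leq\frac12\sin\alpha.
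\end{equation}
In particular the sine is comparable to $\sin\alpha$ on $J=[\alpha_1,\alpha]$.

\smallskip\noindent Step 2: Covering along meridians.
Let $\Gamma=\p Y\cap\Co_{\la/2}\setminus\{0\}$. On $\Gamma$ we have $r\geq\la$. For Borel sets $A\subset(0,\pi)$ define the measure
\[
\mathcal N_\theta(A)=\int_0^\infty\ \sum_{\alpha'\in A:\ (r,\alpha',\theta)\in\Gamma}\sin^2\alpha'\ \frac{dr}{r^2}.
\]
For $|z|<r<|y|$, the point $(r,\alpha_1,\theta)$ is in $Y$ and $(r,\alpha,\theta)$ is not. The arc between them lies in the convex cone $\Co_{\la/2}$, so it meets $\Gamma$. Hence \eqref{parallax} gives
\[
\int_J\sin\alpha'\,d\alpha'\leq C\delta\sin^2\alpha\Big(\frac1{|z|}-\frac1{|y|}\Big)\leq C\delta\,\mathcal N_\theta(J).
\]
For fixed $\theta$, the intervals $J$ cover the section $E_\theta$ of $E$. By Vitali's lemma there is a disjoint subfamily whose fivefold enlargements cover $E_\theta$. Since $|J|\leq\frac12\sin\alpha$, enlargement multiplies the integral of the sine by at most $C$. Thus $\int_{E_\theta}\sin\alpha'\,d\alpha'\leq C\delta\,\mathcal N_\theta((0,\pi))$.

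\smallskip\noindent Step 3: Area formula.
Let $e_r,e_\alpha$ be the unit coordinate vectors. The map $\Gamma\ni(r,\alpha,\theta)\mapsto(r,\theta)$ has Jacobian $|n\cdot e_\alpha|/(r\sin\alpha)$. Integrating in $\theta$, we get
\[
|E|\leq C\delta\int_\Gamma\frac{\sin\alpha\,|n\cdot e_\alpha|}{r^3}\,d\Ha.
\]
Since $\sin\alpha\,e_\alpha=\cos\alpha\,e_r-x/\delta$, the bounds \eqref{normal} give $\sin\alpha\,|n\cdot e_\alpha|\leq4r+h/\delta$. We sum over dyadic shells with $r\geq\la$, using the area bound of Lemma \ref{shadow}. This gives $|E|\leq C(\delta\Lambda(\la)+h/\la)$.
\end{proof}

\subsection{Estimate of Angular Integrals}

Fix an admissible solution. For $y\in\p\Omega$, $x\in D$ and $0<\la\leq1$, define
\[
F_y(x,\la)=\int_{\om\cdot\nu(y)\geq\la}I(x_b,\om)\,d\om.
\]
By Fubini's theorem, with $\mu=\om\cdot\nu(y)$ and $\eta>0$,
\begin{equation}\label{cake}
\int_{\mu>0}e^{-\eta/\mu}I(x_b,\om)\,d\om=\int_\eta^\infty e^{-s}F_y(x,\eta/s)\,ds.
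\end{equation}
We also put
\[
\varpi(r)=\sup\big\{|\bar I(z)-\bar I(y)|:y\in\p\Omega,\ z\in\bar V,\ |z-y|\leq r\big\},\qquad\Di(\delta)=\int_\delta^1\varpi(r)\frac{dr}r\leq2\Lambda(\delta).
\]

\begin{lemma}\label{cone}
Let $\delta=|x-y|\in(0,1]$ and $h=|(x-y)\cdot\nu(y)|$. For all $\la\in(0,1]$,
\[
|F_y(x,\la)-F_y(y,\la)|\leq C\Big(\frac h{\la+\delta}+\delta\Lambda(\la+\delta)+\delta\Di(\delta)\Big).
\]
\end{lemma}
\begin{proof}
Put the origin at $y$ and write $F=F_y$. Let $\la_0=((h+\delta^2)/c_0)^{1/2}$. If $\la_0>1$, then $\delta\geq c$ and the claim is trivial. If $\la<\la_0\leq1$, replacing $\la$ by $\la_0$ changes $F$ by at most $C\la_0\leq C(h/\la_0+\delta)$. So it suffices to prove the bound $C(\E+\delta\Di(\delta))$ under \eqref{small}.

\smallskip\noindent Step 1: Decomposition.
Let $\om\in\Co_\la$ and $s_0=2(h+\delta^2)/\la\leq C\E$. We have $x+s\om\in B^+$ whenever $s(\la-s)>h+\delta^2$, in particular for $s_0<s\leq\ell$. For $s\leq s_0$,
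\[
\frac d{ds}d(x+s\om)\leq-\la+2(\delta+s_0)<0.
\]
Thus $t_b\leq s_0$, and the ray stays in $\bar V$ for $t_b\leq s\leq\ell$. We apply \eqref{L1} to $I-\bar I(0)$ on this segment, and replace $\tau(x_b,\cdot)$ by $\tau(x,\cdot)$ at a cost $Cs_0$. This gives
\[
F(x,\la)=2\pi(1-\la)\bar I(0)+G_<(x)+G_>[I](x)-\bar I(0)G_>[1](x)+O(\E),
\]
and the same formula for $x=0$, where
\begin{align*}
G_<(x)&=\int_Ve^{-\tau(x,z)}\sigma(z)\big(\bar I(z)-\bar I(0)\big)\chi_<(z-x)\,dz,\\
G_>[I](x)&=\int_{\om\in\Co_\la}e^{-\tau(x,x+\ell\om)}I(x+\ell\om,\om)\,d\om.
\end{align*}
Here $\chi_<$ and $\chi_>$ are the restrictions of $|z|^{-2}\id_{\Co_\la}(z)$ to $|z|<\ell$ and $|z|\geq\ell$. Since $\sigma$ is Lipschitz, $|G_>[1](x)-G_>[1](0)|\leq C\delta$.

\smallskip\noindent Step 2: Near field.
On each line parallel to $x$, a convex set and its translate by $x$ differ in length at most $2\delta$. Hence, for $\chi=\chi_<$ or $\chi_>$ and $R\geq2\delta$,
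\begin{equation}\label{translate}
\int_{|z|\leq2\delta}|\chi(z-x)-\chi(z)|\,dz+\int_{R\leq|z|\leq2R}|\chi(z-x)-\chi(z)|\,dz\leq C\delta.
\end{equation}
Summing over dyadic $R\leq1$ with the weights $\varpi(2R)$ gives $|G_<(x)-G_<(0)|\leq C\delta(1+\Di(\delta))$.

\smallskip\noindent Step 3: Far field.
We prove the one-sided bound
\begin{equation}\label{one side}
G_>[I](0)\leq G_>[I](x)+C\E
\end{equation}
for solutions with $0\leq I,\bar f,g\leq2$. Applied to $1+I$ and $1-I$, it gives $|G_>[I](x)-G_>[I](0)|\leq C\E$ and completes the proof.

By \eqref{L1} and the area formula,
\begin{equation}\label{far}
G_>[I](x)=\int_{z\text{ seen from }x}e^{-\tau(x,z)}(\sigma\bar I)(z)\chi_>(z-x)\,dz+\int_{z\in\p V\text{ seen from }x}P(x,z)\,d\Ha(z),
\end{equation}
where
\[
P(x,z)=e^{-\tau(x,z)}\frac{\mu(x,z)}{|z-x|^2}\,\Phi\Big(z,\frac{z-x}{|z-x|}\Big),\qquad\mu(x,z)=\frac{(x-z)\cdot\nu(z)}{|x-z|}.
\]
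Both integrands are nonnegative. Remove from $G_>[I](0)$ the directions in the set $E$ of Lemma \ref{occlusion}, and those with $\om\cdot\nu\leq\la+h/\la+\delta$. This costs at most $C\E$.

On a remaining ray, every point of $A_x$ seen from $0$ is seen from $x$. Also $\chi_>(\cdot-x)$ vanishes outside $A_x$. By \eqref{translate}, summed over dyadic $R$ between $\la/8$ and $C$, the remaining volume integral exceeds the one in \eqref{far} by at most $C\delta\Lambda(\la)$.

The end point $z$ of a remaining ray has $r=|z|\geq2\la$, because $z\notin B^+$. Then
\[
(z-x)\cdot\nu-\la|z-x|\geq(\om\cdot\nu-\la)r-h-\la\delta\geq0.
\]
So $z\in A_x$, and $z$ is seen from $x$. By \eqref{geo 1}, $\mu(0,z)\leq r/2$ and $|x\cdot\nu(z)|\leq h+\delta r$. Hence
\[
|\mu(x,z)-\mu(0,z)|\leq C(h/r+\delta).
\]
For $z\in\p\Omega$, the product $\mu\Phi=\int_0^\infty e^{-\eta/\mu}\bar f(z,\eta)\,d\eta$ is a $2$-Lipschitz function of $\mu\geq0$. For $z\in\p D$ we have $r\geq2$ and use \eqref{data}. In both cases
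\[
|P(x,z)-P(0,z)|\leq C(h/r+\delta)r^{-2}.
\]
The integral of this bound over $\p V\cap\{r\geq2\la\}$ is at most $C\E$. This proves \eqref{one side}.
\end{proof}

\subsection{Estimate of Derivatives}

\begin{proof}[Proof of Theorem \ref{main 2}]
We prove the estimates on all of $\p\Omega$, for every admissible solution.

\smallskip\noindent Step 1: Normal derivative.
For $a>0$, the function $\varphi=\bar f(y,\cdot+a)-\bar f(y,\cdot)$ tends to zero at infinity and satisfies
\[
(1-\K_0)\varphi(\eta)=\int_0^ak(\eta+a-\eta')\bar f(y,\eta')\,d\eta'+S(y,\eta+a)-S(y,\eta).
\]
Since $|\p_\eta S|\leq k$, the right-hand side is bounded by $2\int_\eta^{\eta+a}k\leq Ca\Lambda(\eta+a)e^{-\eta}$. Lemma \ref{half space} gives
\begin{equation}\label{eta}
|\ub(y,\eta+a)-\ub(y,\eta)|\leq Ca\Lambda(\eta+a)e^{-\kappa\eta}.
\end{equation}

\smallskip\noindent Step 2: First tangential estimate.
Let $y,y'\in\p\Omega$ and $\delta=|y-y'|$. By \eqref{decay} we may assume $\delta\leq1$. By \eqref{geo 1}, we have $|F_{y'}(y',\la)-F_y(y',\la)|\leq C\delta$, and Lemma \ref{cone} applies to $x=y'$ with $h\leq\delta^2/2$. Since $\Lambda(\eta/s+\delta)\leq\Lambda(\eta+\delta)+\ln(1+s)$, formula \eqref{cake} gives
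\begin{equation}\label{source}
|S(y,\eta)-S(y',\eta)|\leq C\delta\big(\Lambda(\eta+\delta)+\Di(\delta)\big)e^{-\eta/2}.
\end{equation}
Using only $\Di\leq2\Lambda$, Lemma \ref{half space} yields $|\bar f(y,\eta)-\bar f(y',\eta)|\leq C\m(\delta)$. With \eqref{eta} and \eqref{L2}, we obtain
\begin{equation}\label{phi}
|\Phi(y,\om)-\Phi(y',\om)|\leq C\m(|y-y'|).
\end{equation}

\smallskip\noindent Step 3: Bootstrapping.
Let $y\in\p\Omega$ and $z\in\bar V$, with $\delta=|z-y|$ small, and put $\la=3\sqrt\delta$. We split $\bar I(z)-\bar I(y)$ according to $\mu=\om\cdot\nu(y)$. By Lemma \ref{cone}, the directions $\mu\geq\la$ contribute $O(\sqrt\delta)$. So do the directions $|\mu|<\la$. If $\mu\leq-\la$, then $z+\frac\la2\om\in B(y-\nu(y),1)$. Hence the end point $y'$ of the ray from $z$ is within $3\sqrt\delta$ of $y$, and
\[
I(z,\om)-I(y,\om)=\Phi(y',\om)-\Phi(y,\om)+O(\sqrt\delta).
\]
By \eqref{phi} we get $\varpi(\delta)\leq C\delta^{1/3}$. Therefore
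\begin{equation}\label{dini}
\Di(\delta)\leq C.
\end{equation}

\smallskip\noindent Step 4: Synthesis.
Now \eqref{source} holds without $\Di$. We apply Lemma \ref{half space} to $\bar f(y,\cdot)-\bar f(y',\cdot)$ with $A=C\delta$. This gives \eqref{reg 1} and
\[
|\ub(y,\eta)-\ub(y',\eta)|\leq C\delta\Lambda(\eta+\delta)e^{-\kappa\eta}.
\]
Together with \eqref{eta}, this proves \eqref{reg 2}.
\end{proof}

\section{Remainder Estimate}

We estimate $(1-\K)^{-1}$ on sources bounded by
\[
q(x)=\exp\Big(-\frac{\kappa\dist(x,V)}{2\e}\Big).
\]

\begin{lemma}\label{barrier}
There are $\eta_0\geq1$ and $c_1>0$ such that $\K q\geq(1+c_1)q$ wherever $\dist(x,V)>\eta_0\e$.
\end{lemma}
\begin{proof}
Let $d(x)=\e\eta$ and $\mu=\om\cdot(x-\hat x)/d(x)$. For $s<\eta$ the point $x+\e s\om$ is in $\Omega$, and its distance to $\hat x$ is at most $\e(\eta+s\mu+s^2/(2\eta))$. Hence
\[
\frac{\K q(x)}{q(x)}\geq\frac12\int_{-1}^1\int_0^\eta\exp\Big(-s-\frac{\kappa s\mu}2-\frac{\kappa s^2}{4\eta}\Big)ds\,d\mu.
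\]
As $\eta\to\infty$, the right-hand side tends to $\int_{-1}^1(2+\kappa\mu)^{-1}d\mu>1$.
\end{proof}

For $0\leq j\leq m$, let $L_j=\{x\in\bar D:\dist(x,V_j)\leq\eta_0\e\}$.

\begin{lemma}\label{mixing}
There are $N\geq1$ and $p>0$, independent of $\e$, such that $\K^N1\leq1-p$ on $L_0$. Moreover, for each $j\geq1$ there is a probability measure $\n_j$ on $L_j$ such that
\[
\frac1N\sum_{i=1}^N\K^iv\geq p\int v\,d\n_j\quad\text{on }L_j,\qquad\text{for all bounded }v\geq0.
\]
\end{lemma}
\begin{proof}
Step 1: Chains of chords.
Let $V'$ be a component of $V$. A chord is a pair of distinct points of $\p V'$ whose open segment lies in $V'$ and is transversal to $\p V'$ at both ends. Being a chord is an open condition. Every boundary point belongs to a chord, since almost no ray is tangent. So the classes of points joined by finite chains of chords are open in $\p V'$.

Suppose there is more than one class. Then $\p V'$ splits into two nonempty closed sets $A,A'$ not joined by any chord. As $V'$ is connected, some $z\in V'$ has $\dist(z,A)=\dist(z,A')$. The open ball about $z$ with this radius lies in $V'$ and touches both sets. The two points of contact form a chord, which is a contradiction.

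\smallskip\noindent Step 2: One flight.
For $y\in\p\Omega$ let $Q_r(y)=\{x\in\Omega\cap B(y,r):d(x)\leq\eta_0\e\}$. Its volume is at least $c(r)\e$ for small $\e$. Fix a chord $(y,y')$ with $y'\in\p\Omega$, and take $r$ small. By transversality, a segment from $Q_r(y)$ to $Q_r(y')$ lies in $D$ and meets $\Omega$ in length at most $C\e$. So the kernel \eqref{kernel} is at least $c/\e$ on $Q_r(y)\times Q_r(y')$. If instead $y'\in\p D$, the same argument gives $1-\K1=\br{e^{-\tau_\e(t_D)}}\geq c$ on $Q_r(y)$.

\smallskip\noindent Step 3: Synthesis.
Fix $y_j\in\p V_j$ for $j\geq1$. Join each $y\in\p V_j$ to $y_j$ by a nonempty chain. Join each $y\in\Gamma_0$ to $\p D$ by a chain that stops on its first arrival there. Step 2 applies along each chain with some radius $r(y)$, and finitely many balls $B(y,r(y))$ cover a neighborhood of $\p\Omega$. Let $r_*$ be the least of their radii, and let $\n_j$ be the uniform probability on $Q_{r_*}(y_j)$. Since $1-\K^N1=\sum_{i<N}\K^i(1-\K1)$, both claims follow on $L_j\cap\Omega$.

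Finally let $x\in\bar V_j$. By Lemma \ref{grazing}, for some fixed $b>0$ at least half of the rays from $x$ end on $\p D$ or enter $\Omega$ with $|\om\cdot\nu|>b$. The latter stay in $\Omega$ for a length $2b>\e$. Thus $\K\id_{L_j\cap\Omega}(x)\geq c$ if $j\geq1$, and $(1-\K1+\K\id_{L_0\cap\Omega})(x)\geq c$ if $j=0$. It remains to increase $N$ by one and to decrease $p$.
\end{proof}

\begin{theorem}\label{stability}
Let $W=\bigcup_{j\geq1}L_j$ and $\beta>0$. Suppose that $v$ is bounded, $v-\K v\leq\beta q$ on $\bar D\setminus W$, and $v\leq\beta$ on $W$. Then $v\leq C\beta$ on $\bar D$.
\end{theorem}
\begin{proof}
Let $\tilde\K=\id_{\bar D\setminus W}\K$. Since $q\geq c$ on $W$, we have $v\leq\tilde\K v+C\beta q$ everywhere. Hence $v\leq C\beta\sum_{i\geq0}\tilde\K^iq$. Put $L=L_0\cup W$. Lemmas \ref{barrier} and \ref{mixing} give
\[
c_1q\leq(1-\tilde\K)(1-q)+(1+c_1)\id_L,\qquad p\,\id_L\leq1-\tilde\K^N1.
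\]
Both right-hand sides telescope under $\sum_i\tilde\K^i$, and we get $c_1\sum_i\tilde\K^iq\leq1+(1+c_1)N/p$.
\end{proof}

\section{Diffusive Limit}

\subsection{Estimate of the Residual}

Take any admissible solution, and let $U$ be the harmonic extension of its end state $f_\infty$ on $\p\Omega$. We do not yet impose the flux conditions. Define $\rho^\e$ by \eqref{ansatz}, and put $u_a=\T[\rho^\e,g]$ and $R=\br{u_a}-\rho^\e$. Then
\begin{equation}\label{remainder}
(1-\K)(\bar u^\e-\rho^\e)=R.
\end{equation}

The Poisson kernel of a bounded $C^{1,1}$ domain is at most $Cd(z)|z-y|^{-3}$; see \cite{Wi}. By \eqref{reg 1},
\[
|U(z)-U(\hat z)|\leq C\int_{\p\Omega}d(z)|z-y|^{-2}d\Ha(y)\leq C\m(d(z)).
\]
This gives
\begin{equation}\label{U}
|U(z)-U(z')|\leq C\m(|z-z'|)
\end{equation}
if one of the points is on $\p\Omega$. The maximum principle for $U(\cdot+z'-z)-U$ extends \eqref{U} to all $z,z'\in\bar\Omega$.

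\begin{lemma}\label{reflection}
Let $y\in\p\Omega$ and $\mu=-\om\cdot\nu(y)\geq0$. Then
\[
u_a(y,\om)-\Phi(y,\om)=\int_0^{\mu/(2\e)}e^{-s}\big(U(y+\e s\om)-U(y)\big)ds+O\big(\e\Lambda(\mu+\e)+e^{-\mu/(2\e)}\big).
\]
\end{lemma}
\begin{proof}
For $0<s<\mu/(2\e)$, the point $z=y+\e s\om$ lies in $\Omega$ and $d(z)<\frac12$. Truncate the integrals defining $u_a$ and $\Phi$ at $\mu/(2\e)$. It remains to compare $\ub(\hat z,d(z)/\e)$ with $\ub(y,s\mu)$. By \eqref{geo 2}, the arguments differ by at most $C\e(s+s^2)$. By \eqref{reg 2}, the values differ by at most $C\e(s+s^2)\Lambda(s(\mu+\e))$. Now integrate against $e^{-s}$ and use \eqref{log}.
\end{proof}

Let $x\in\bar V$, and let $y$ be the end point of the ray $(x,\om)$. By \eqref{L1},
\begin{equation}\label{propagate}
(u_a-I)(x,\om)=e^{-\tau(x,y)}(u_a-\Phi)(y,\om).
\end{equation}
This vanishes if $y\in\p D$. Otherwise, Lemma \ref{reflection} and \eqref{U} give
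\begin{equation}\label{outside}
|(u_a-I)(x,\om)|\leq C\m(\e)+Ce^{-|\om\cdot\nu(y)|/(2\e)}.
\end{equation}

\begin{lemma}\label{residual}
We have $|R|\leq C\m(\e)q$ on $\bar D$.
\end{lemma}
\begin{proof}
On $\bar V$ this follows from \eqref{outside} and \eqref{grazing 2}. Let $x\in\Omega$, $\eta=d(x)/\e$ and $x_s=x+\e s\om$. For $s<\eta$, the mean value property gives $\br{U(x_s)}=U(x)$, while the layer term at $x_s$ is $O(e^{-\kappa(\eta-s)})$. Hence $|R(x)|\leq Ce^{-\kappa\eta}$, which suffices if $d(x)\geq\frac14$.

Assume now $d(x)<\frac14$. Put $y=\hat x$, $\mu=\om\cdot\nu(y)$ and $T=t_b/\e$. The flat exit time is $T_0=\eta/\mu$ for $\mu>0$, and $T_0=\infty$ otherwise. We have $\br{u_a}(x)-U(y)=A_1+A_2+A_3$, where
\begin{gather*}
A_1=\br{\int_0^Te^{-s}\big(U(x_s)-U(y)\big)ds},\qquad A_2=\br{\int_0^Te^{-s}(\rho^\e-U)(x_s)\,ds},\\
A_3=\br{e^{-T}\big(u_a(x_b,\om)-U(y)\big)}.
\end{gather*}
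Below, $\approx$ means equality up to $O(\m(\e)e^{-\kappa\eta})$.

\smallskip\noindent Step 1: Exit times.
Both $T$ and $T_0$ are at least $\eta$. Let $s\leq1/(4\e)$. If $\eta-s\mu>C\e s^2$, the same inequality holds for all smaller $s$ by concavity, and \eqref{geo 2} gives $s<T$. If $\eta-s\mu<-C\e s^2$, then $s>T$. So the conditions $s<T$ and $s<T_0$ agree outside a set of directions of measure $C\e s$. This bound is trivial for $s>1/(4\e)$. Therefore
\begin{equation}\label{exit}
\br{|e^{-T}-e^{-T_0}|}=\br{\int_0^\infty e^{-s}|\id_{\{s<T\}}-\id_{\{s<T_0\}}|\,ds}\leq C\e\int_\eta^\infty se^{-s}ds\approx0.
\end{equation}

\smallskip\noindent Step 2: Estimate of $A_1$.
The part $s<\eta$ equals $(1-e^{-\eta})(U(x)-U(y))$. For $s\geq\eta$ we have $|U(x_s)-U(y)|\leq C\m(2\e s)$ by \eqref{U}. Thus $A_1\approx U(x)-U(y)$.

\smallskip\noindent Step 3: Estimate of $A_2$.
If $s<\min(T,T_0)$, then
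\[
|(\rho^\e-U)(x_s)-\ub(y,\eta-s\mu)|\leq C\m\big(\e(s+s^2)\big)e^{-\kappa(\eta-s)}.
\]
This follows from \eqref{geo 2} and \eqref{reg 2} for $s\leq1/(4\e)$, and from \eqref{decay} for larger $s$. With \eqref{exit},
\[
A_2\approx\br{\int_0^{T_0}e^{-s}\ub(y,\eta-s\mu)\,ds}=\K_0\ub(y,\eta).
\]

\smallskip\noindent Step 4: Estimate of $A_3$.
We first replace $u_a(x_b,\om)$ by $I(x_b,\om)$, using $e^{-T}\leq e^{-\eta}$, \eqref{outside}, and \eqref{grazing 2} for the rays from $x$. Next we replace $T$ by $T_0$, using \eqref{exit}. Lemma \ref{cone} and \eqref{dini}, with $\delta=h=\e\eta$, give
\[
|F_y(x,\eta/s)-F_y(y,\eta/s)|\leq C\e s\qquad(s\geq\eta).
\]
So \eqref{cake} allows us to replace $x_b$ by $y$. We obtain $A_3\approx\br{e^{-T_0}(I(y,\om)-f_\infty(y))}$.

By \eqref{L3}, the last expression equals $(1-\K_0)\ub(y,\eta)$. Adding the three terms gives $\br{u_a}(x)\approx U(x)+\ub(y,\eta)=\rho^\e(x)$.
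\end{proof}

\subsection{Proof of the Limit}

\begin{proof}[Proof of Theorem \ref{main 3}]
Write $\beta=\m(\e)$. Without cavities, Steps 1 and 3 are not needed.

\smallskip\noindent Step 1: Oscillation in a cavity.
Fix $j\geq1$, and put $M_j=\sup_{L_j}\bar u^\e$ and $c_j^\e=\int\bar u^\e d\n_j$. Consider the admissible solution with datum $1$ that equals $0$ on $\bar V_j$ and $1$ on the other components. Its function \eqref{ansatz} is $Z=1-Z_j$. Lemma \ref{residual} gives
\[
Z-\K Z=1-\K1+O(\beta q).
\]
Also $|\bar u^\e-\K\bar u^\e|\leq1-\K1$ and $M_j\geq-1$. Hence $v=M_j+2Z-\bar u^\e$ satisfies $v-\K v\geq-C\beta q$ on $\bar D$. We have $v\geq0$ on $L_j$, and $v\geq-C\beta$ on the rest of $W$ by \eqref{U}. Theorem \ref{stability} shows that $\tilde v=v+C_1\beta\geq0$ for some $C_1$.

Iterating $\tilde v\geq\K\tilde v-C\beta$ and using Lemma \ref{mixing}, we get $\tilde v\geq p\int\tilde v\,d\n_j-C\beta$ on $L_j$. Since $0\leq Z\leq C\beta$ on $L_j$, we also have $\inf_{L_j}\tilde v\leq C\beta$. Therefore
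\[
M_j-c_j^\e\leq\int\tilde v\,d\n_j\leq C\beta.
\]
The same argument applies to $-\bar u^\e$. Thus $|\bar u^\e-c_j^\e|\leq C\beta$ on $L_j$.

\smallskip\noindent Step 2: Remainder.
Extend the solution of \eqref{milne} by the constants $c_j^\e\in[-1,1]$. Let $\tilde U$ and $\tilde\rho^\e$ be the corresponding harmonic function and approximation. By Step 1 and \eqref{U}, $|\bar u^\e-\tilde\rho^\e|\leq C\beta$ on $W$. Then \eqref{remainder}, Lemma \ref{residual} and Theorem \ref{stability} give
\begin{equation}\label{almost}
|\bar u^\e-\tilde\rho^\e|\leq C\beta\quad\text{on }\bar D.
\end{equation}

\smallskip\noindent Step 3: Conservation law.
Averaging \eqref{transport} gives $\int_D\br{\om u^\e}\cdot\nabla\xi_j=0$. The support of $\nabla\xi_j$ lies in $\{d\geq r_1\}$ for some $r_1>0$. There,
\[
u^\e(x,\om)=\int_0^{r_1/\e}e^{-s}\bar u^\e(x+\e s\om)\,ds+O(e^{-r_1/\e}).
\]
We substitute $z=x+\e s\om$ and use $\br{\om\cdot\nabla\xi_j(z-\e s\om)}=-\frac13\e s\Delta\xi_j(z)+O(\e^2s^2)$. This gives $\int\bar u^\e\Delta\xi_j=O(\e)$. By \eqref{almost} and \eqref{decay}, $\int_\Omega\tilde U\Delta\xi_j=O(\beta)$.

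Now $\tilde\rho^\e-\rho^\e=\sum_i(c_i^\e-c_i)Z_i$, and this equals $\tilde U-U$ in $\Omega$. Since the matrix \eqref{capacity} is invertible, $|c_i^\e-c_i|\leq C\beta$. In particular $|c_i|\leq1$, and \eqref{almost} holds with $\rho^\e$ in place of $\tilde\rho^\e$.

\smallskip\noindent Step 4: Synthesis.
Since $u^\e-u_a^\e=\T[\bar u^\e-\rho^\e,0]$, we have \eqref{limit}. Estimate \eqref{limit out} follows from \eqref{outside} and \eqref{grazing 2}. For $x\in\Omega$ and $\eta=d(x)/\e$, \eqref{U} and \eqref{decay} give
\[
|u_a^\e(x,\om)-U(x)|\leq C\int_0^\eta e^{-s}\big(\m(\e s)+e^{-\kappa(\eta-s)}\big)ds+Ce^{-\eta}.
\]
This proves \eqref{limit in}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main 1}]
After multiplication by a constant, the difference of two bounded solutions is a solution with $g=0$ and $|I|,|\bar f|\leq1$. The preceding proof applies to it with $u^\e=0$, and gives $\sup_{\bar D}|\rho^\e|\to0$. So $\bar I=0$. Evaluating at $y-\e\eta\nu(y)$ gives $\bar f(y,\eta)=0$, and then $I=0$ by \eqref{L1}.
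\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{main 4}]
Take $\sigma=0$ and
\[
D=B(0,8),\qquad\Omega=B_1\cup B_2,\qquad B_1=B(-2e_3,2),\qquad B_2=B(4e_3,2),\qquad g=\id_{\{y_3>4\sqrt3\}}.
\]
Seen from $0\in\p B_1$, the lamp $\{g=1\}$ and the ball $B_2$ both fill the cone of half-angle $\pi/6$ about $e_3$. So the lamp is exactly eclipsed.

\smallskip\noindent Step 1: A kink in the end state.
For $x=(x',x_3)\in\p B_1$ near $0$, we use \eqref{chandra} to write $f_\infty=P_1+P_2$. Here $P_1$ collects the rays that end on $\p B_2$, and $P_2$ those that end on the lamp.

As in \eqref{far}, $P_1(x)$ is an integral over $z\in\p B_2$, with $\mu(x,z)$ replaced by its positive part. The integrand is uniformly Lipschitz in $x$. It is differentiable at $x=0$ unless $\mu(0,z)=0$. So $P_1$ is differentiable at $0$, and its gradient vanishes there by rotational symmetry.

Project from $x$ by $z\mapsto(z'-x')/(z_3-x_3)$. Up to $O(|x|^2)$, the lamp becomes the disk of radius $1/\sqrt3$ centered at $-x'/(4\sqrt3)$. The cone tangent to $B_2$ has half-angle $\pi/6+O(|x|^2)$, and its axis is tilted by $|x'|/4+O(|x|^2)$. So, up to $O(|x|^2)$, the ball $B_2$ becomes the disk of the same radius centered at $-x'/3$. A crescent of area at least $c|x|$ is uncovered. Thus $P_2(x)\geq c|x|$, while $P_2(0)=0$. We conclude that $f_\infty(x)-f_\infty(0)\geq c|x|$ near $0$.

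The Poisson kernel of $B_1$ is comparable to $d(z)|z-x|^{-3}$. Hence
\begin{equation}\label{kink}
U(z)-U(0)\geq c\,d(z)\ln(1/|z|)-C|z|\qquad\text{for }z\in B_1,\ |z|\leq1.
\end{equation}

\smallskip\noindent Step 2: The residual at the origin.
We compute $R(0)=\br{u_a-I}(0)$ from \eqref{propagate} and Lemma \ref{reflection}. The rays that end on $\p D$ contribute nothing. For the others, the end point $y$ is $0$ or lies on $\p B_2$, and the directions with $|\om\cdot\nu(y)|\leq b$ have measure at most $Cb$. So the error terms of Lemma \ref{reflection} integrate to $O(\e)$.

The directions with $\om_3<0$ have $y=0$, and $d(\e s\om)\geq\e s\mu/2$ on the range of integration. By \eqref{kink} they contribute at least $c\,\e|\ln\e|-C\e$.

By Rademacher's theorem, $f_\infty$ is differentiable at almost every $y\in\p B_2$. At such a point, subtracting an affine function in the Poisson formula gives $U(z)-U(y)=o(\m(|z-y|))$ as $z\to y$. By \eqref{U} and dominated convergence, the rays that end on $\p B_2$ contribute $o(\e|\ln\e|)$. Hence $R(0)\geq c\,\e|\ln\e|$ for small $\e$.

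\smallskip\noindent Step 3: Conclusion.
In this example the optical length in \eqref{kernel} is continuous, so $\bar u^\e$ is continuous at $0$. The restriction of $\rho^\e$ to $\bar V$ is continuous at $0$, since $\varpi(\delta)\to0$. Therefore \eqref{remainder} gives $R(0)\leq2\|\bar u^\e-\rho^\e\|_{L^\infty(D)}$, which proves the theorem.
\end{proof}

\end{document}
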